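\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$ \textit{Step #1}: #2}

\title[The trend to equilibrium for Kuramoto oscillators]{A short proof of the trend to global equilibrium\\ for Kuramoto oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C15, 34D06, 35B40, 35Q83, 92B25}
\keywords{Kuramoto--Sakaguchi equation, synchronization, order parameters, entropy production, Wasserstein distance.}

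\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Morales and Poyato on the exponential relaxation of the Kuramoto--Sakaguchi equation at large coupling strength. It has three steps: 1) the order parameter grows until a short arc holds more than half of the mass; 2) if this arc is moved at the right speed, the density times a weight that changes sign at its endpoints obeys a linear differential inequality along each characteristic, which both keeps the majority inside the arc and empties the complement; 3) the dissipation then decays exponentially. The argument also weakens the hypothesis on the coupling strength, shortens the waiting time, and gives explicit constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent This paper gives a new proof that strongly coupled solutions of the Kuramoto--Sakaguchi equation relax exponentially fast to the global equilibrium, after a waiting time that is explicit in the initial datum. The result is due to J. Morales and D. Poyato \cite{MP}.

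Two features make the problem hard. First, when the natural frequencies differ, the order parameter need not be monotone. Second, there are many unstable equilibria, with mass opposite to the mean phase. The time spent near them has to be bounded through a norm of the density, while the $L^2$ norm grows as the oscillators synchronize. We handle both with one pointwise inequality, Lemma \ref{L-key}.

\subsection{The Kuramoto model and its kinetic equation}
In Kuramoto's model \cite{K}, $N$ oscillators with phases $\theta_i\in\T=\R/2\pi\mathbb{Z}$ and natural frequencies $\omega_i$ obey $\dot\theta_i=\omega_i+\frac KN\sum_j\sin(\theta_j-\theta_i)$, where $K>0$ is the coupling strength. Its mean-field limit is
\begin{equation}\label{E-KS}
\partial_tf+\partial_\theta(v[f]f)=0,\qquad
v[f](\theta,\omega)=\omega+K\int_{\T\times\R}\sin(\theta'-\theta)\,f(d\theta',d\omega').
\end{equation}
A $C^1$ probability density $f_0$ on $\T\times\R$ gives rise to a unique global classical solution $f_t$, see \cite{L}. The frequency distribution $g=\int_\T f_t\,d\theta$ is independent of time. As in \cite{MP}, we always work in the rotating frame where $\int\omega g\,d\omega=0$.

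\subsection{Order parameters and stationary solutions}
The order parameters $R\in[0,1]$ and $\phi$ are defined by
\[
Z=Re^{i\phi}=\int_{\T\times\R}e^{i\theta}f(d\theta,d\omega),\qquad\text{so that}\qquad v[f]=\omega-KR\sin(\theta-\phi).
\]
We write $R_0$ for the initial value of $R$. A probability measure $\mu$ is stationary if $\partial_\theta(v[\mu]\mu)=0$ in the sense of distributions. For $|\omega|<KR$ the field has an attracting zero and a repelling zero, and a stationary measure may charge both. By a \emph{global equilibrium} we mean a stationary measure with $\omega$-marginal $g$ whose phase support has diameter less than $\pi/2$. This is the class in which uniqueness is asserted in \cite{MP}.

\subsection{Statement of the problem and main result}
Exponential convergence for data confined to a half circle was proved in \cite{CCHKK}. For general data and large coupling, the mass was shown in \cite{HKMP} to gather on a short moving arc. For the particle system, phase-locking from generic data was obtained in \cite{HKR}, and then in \cite{HR} under the condition $K>1.6\,R_0^{-2}\max_{i,j}|\omega_i-\omega_j|$.

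The first rate for general data is \cite[Theorem 1.1]{MP}. It states that if $g$ is supported in $[-W,W]$ and $W/K\le CR_0^3$, then, in the quadratic Wasserstein distance on $\T\times\R$,
\begin{equation}\label{E-MP}
W_2(f_t,f_\infty)\lesssim e^{-\frac K{40}(t-T_0)}\ \text{ for }t\ge T_0,\qquad
T_0\lesssim\frac1{KR_0^2}\log\Big(1+W^{1/2}\|f_0\|_2+\frac1{R_0}\Big).
\end{equation}
Here $C$ and the implied constants are universal, and $f_\infty$ is the global equilibrium, unique up to rotations. The proof couples five differential inequalities through a subdivision of time in the manner of Desvillettes and Villani \cite{DV}. These estimates have since been extended to identical oscillators on spheres and to attention dynamics \cite{CLPR,CLP}. We know of no other proof of \eqref{E-MP} for distinct frequencies. We prove the following.

\begin{theorem}\label{T-main}
Let $f_0\in C^1(\T\times\R)$ be a probability density whose frequency distribution $g$ is centered and supported in $[-W,W]$. Set $M=W^{1/2}\|f_0\|_2$, and assume that
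\[
\frac WK\le\frac{R_0^2}{10}.
\]
Then there is a global equilibrium $f_\infty$, it is unique up to rotations, and the solution of \eqref{E-KS} satisfies
\[
W_2(f_t,f_\infty)\le80\,e^{-\frac K{16}(t-T_0)}\qquad\text{for all }t\ge T_0,
\]
for some time
\begin{equation}\label{E-T0}
T_0\le\frac{250}{KR_0^2}+\frac8{KR_0}\log(21M).
\end{equation}
\end{theorem}

\noindent Since $R_0\le1$ and $\log(1+M+1/R_0)\ge\log2$, this contains \eqref{E-MP}, with $C=1/10$.

\subsection{Ingredients}
The proof rests on three ingredients. The first and the third are known, and we prove them again in the form that we need.
\begin{itemize}
\item[-] \emph{Formation of a majority} (Section \ref{S-entropy}). The growth inequality for $R$ is \cite[Lemma 2.1]{HR}. That a concentrated majority stays together is used in \cite{HKR,HR}, and Lemmas \ref{L-wait} and \ref{L-arc} below correspond to \cite[Lemmas 4.2, 4.3, 5.1 and 5.5]{MP}.
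\item[-] \emph{A weighted density that decays along characteristics} (Section \ref{S-key}). This is the new step. The idea of detecting the instability of antipodal mass with a localized $L^2$ norm comes from \cite{HKMP,MP}. Our weight is suggested by the M\"obius structure of the flow \cite{WS,MMS}.
\item[-] \emph{Decay of the dissipation after concentration} (Section \ref{S-conv}). Here we follow \cite[Section 3]{MP}, but in Lagrangian variables, where no calculus in the space of measures is needed.
\end{itemize}
The second ingredient replaces the lower bounds on $R$, the estimates on $\dot\phi$, the sliding norms and the subdivision of time in \cite{MP}. Numbered results are cited from the arXiv versions. Apart from the existence of the solution, no cited result is used in the proof.

\section{Strategy}

\subsection{Normalization and characteristics}
The function $Kf(t/K,\theta,K\omega)$ solves \eqref{E-KS} with coupling strength $1$, with $W/K$ in place of $W$, and with the same $R_0$ and $M$. We shall bound $W_2$ by a transport plan that does not move $\omega$, and the cost of such a plan is unaffected by this change of variables. So from now on
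\[
K=1,\qquad 0<W\le R_0^2/10.
\]
Let $\Theta=\Theta_t(\theta,\omega)\in\R$ be the characteristic issued from $(\theta,\omega)\in[0,2\pi)\times[-W,W]$. Denote its velocity by $V=\dot\Theta$, and the density along it by $F=f_t(\Theta,\omega)$. Equation \eqref{E-KS} says that
\begin{equation}\label{E-char}
V=\omega+\operatorname{Im}(Ze^{-i\Theta}),\qquad\dot F=\operatorname{Re}(Ze^{-i\Theta})\,F,
\end{equation}
and that $f_t$ is the image of $f_0$ under $(\Theta_t,\omega)$. We write $\av{\cdot}$ for the integral against $f_0$, so that $Z=\av{e^{i\Theta}}$. We write $\avv{\cdot}$ for the integral against $f_0\otimes f_0$, with primes marking the second variable. Note that $|V|\le11/10$, that $\av V=\av\omega=0$, and that $F>0$ for $f_0$-almost every characteristic.

\subsection{Concentration on a moving arc}
The heart of the theorem is the following statement.

\begin{proposition}[\textbf{Concentration}]\label{P-conc}
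There are a time $T_0$ satisfying \eqref{E-T0} and a function $c:[T_0,\infty)\to\R$ such that $\psi:=\big(\frac45-\cos(\Theta-c)\big)_+$ satisfies
\[
\av\psi\le\tfrac14e^{-(t-T_0)/8}\qquad\text{for all }t\ge T_0.
\]
\end{proposition}

\noindent We deduce Theorem \ref{T-main} from it in Section \ref{S-conv}, and prove it in Sections \ref{S-key} and \ref{S-entropy}. The point is not to center the arc at $\phi$, whose speed is hard to control when $R$ is small. Instead, $c$ solves a differential equation of its own, chosen to produce an exact cancellation.

\section{Decay of the dissipation and convergence to equilibrium}\label{S-conv}

\noindent The dissipation is $\mathcal I=\av{V^2}=\int v[f]^2f\,d\theta\,d\omega$.

\begin{lemma}[\textbf{Decay of the dissipation}]\label{L-diss}
With $T_0$ as in Proposition \ref{P-conc}, we have $\mathcal I(t)\le25e^{-(t-T_0)/8}$ for all $t\ge T_0$.
\end{lemma}

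\begin{proof}
Differentiating $V=\omega+\int\sin(\Theta'-\Theta)f_0'$ and symmetrizing gives
\[
\dot{\mathcal I}=2\avv{\cos(\Theta-\Theta')\,V(V'-V)}=-\avv{\cos(\Theta-\Theta')(V-V')^2}.
\]
From $|e^{i\Theta}-e^{i\Theta'}|^2\le2|e^{i\Theta}-e^{ic}|^2+2|e^{i\Theta'}-e^{ic}|^2$ and $1-\cos(\Theta-c)\le\frac15+\psi$, we get
\begin{equation}\label{E-cos}
\cos(\Theta-\Theta')\ge\tfrac15-2\psi-2\psi'.
\end{equation}
Since $\avv{(V-V')^2}=2\mathcal I$ and $(V-V')^2\le5$, it follows that
\[
\dot{\mathcal I}\le-\tfrac25\mathcal I+20\av\psi\le-\tfrac25\mathcal I+5e^{-(t-T_0)/8}.
\]
The function $25e^{-(t-T_0)/8}$ is a supersolution of this inequality, and it exceeds $\mathcal I$ at $T_0$.
\end{proof}

\noindent Uniqueness reduces to Kuramoto's self-consistency equation.

\begin{proposition}[\textbf{Uniqueness}]\label{P-unique}
Every global equilibrium $\mu$ has the form
\[
\mu=\delta_{\phi+\arcsin(\omega/R)}(d\theta)\,g(\omega)\,d\omega,
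\]
where $R$ is determined by $g$. In particular, any two differ by a rotation.
\end{proposition}

\begin{proof}
The phase support lies in an arc $J$ of length less than $\pi/2$. Hence the order parameters of $\mu$ satisfy $R\ge\cos\frac\pi4$ and $R\cos(\theta-\phi)=\int\cos(\theta-\theta')\,d\mu'>0$ on $J$. Test the stationary equation with a smooth function whose $\theta$-derivative equals $v[\mu]$ on $J\times[-W,W]$. This gives $\int v[\mu]^2d\mu=0$. Thus $\theta=\phi+\arcsin(\omega/R)$ for $\mu$-almost every $(\theta,\omega)$, and
\[
R=\int\cos(\theta-\phi)\,d\mu=\int\sqrt{1-\omega^2/R^2}\,g(\omega)\,d\omega.
\]
For $R\ge1/2$ and $|\omega|\le1/10$, the $R$-derivative of the square root is $\omega^2R^{-2}(R^2-\omega^2)^{-1/2}<1$. So this equation has at most one solution $R\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
\mbox{}

\step{1}{Convergence.}
By Lemma \ref{L-diss}, for $t'\ge t\ge T_0$,
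\[
\|\Theta_{t'}-\Theta_t\|_{L^2(f_0)}\le\int_t^{\infty}\mathcal I^{1/2}\le80\,e^{-(t-T_0)/16}.
\]
So $\Theta_t$ has a limit $\Theta_\infty$ in $L^2(f_0)$. Let $f_\infty$ be the image of $f_0$ under $(\Theta_\infty,\omega)$. The plan that pairs $(\Theta_t,\omega)$ with $(\Theta_\infty,\omega)$ shows that $W_2(f_t,f_\infty)\le80\,e^{-(t-T_0)/16}$.

\step{2}{Identification of the limit.}
By \eqref{E-char}, $V$ tends to $v[f_\infty](\Theta_\infty,\omega)$ in $L^2(f_0)$. Since $\mathcal I\to0$, this limit vanishes, so $f_\infty$ is stationary. Its $\omega$-marginal is $g$. Since $\av\psi\to0$, passing to the limit in \eqref{E-cos} gives $\cos(\Theta_\infty-\Theta_\infty')\ge1/5$ almost everywhere. Hence the phase support has diameter at most $\arccos\frac15<\frac\pi2$. Thus $f_\infty$ is a global equilibrium, and Proposition \ref{P-unique} applies.
\end{proof}

\begin{remark}
The plan in Step 1 keeps $\omega$ fixed. The same bound therefore holds for the fibered distance $W_{2,g}$ of \cite{MP}, which is the form of the estimate applied there to the particle system.
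\end{remark}

\section{Instability of antipodal mass and a weighted density}\label{S-key}

\noindent Fix $a\in(0,1)$ and a time $t_0$. Let $c$ be any solution of
\begin{equation}\label{E-center}
\dot c=a\operatorname{Im}(Ze^{-ic}),\qquad t\ge t_0.
\end{equation}
It is globally defined, because the right-hand side is Lipschitz in $c$. Set
\[
x=\Theta-c,\qquad h=\av{\cos x},\qquad U=(a-\cos x)\,F.
\]
Where $F>0$, we have $U\le0$ exactly when the oscillator lies in the moving arc $\{\cos x\ge a\}$.

\begin{lemma}[\textbf{Decay of the weighted density}]\label{L-key}
Suppose that $h\sqrt{1-a^2}\ge2W$ on $[t_0,t]$. Then, along every characteristic and whatever the sign of $U$,
\begin{equation}\label{E-key}
U(t)\le U(t_0)\exp\Big(-\frac12\int_{t_0}^th\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\av{\sin x}$. Then $Ze^{-ic}=h+is$, so $\dot c=as$ and $Ze^{-i\Theta}=(h+is)e^{-ix}$. Equations \eqref{E-char} become
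\[
\dot x=\omega-h\sin x-s(a-\cos x),\qquad\dot F=(h\cos x+s\sin x)F.
\]
In $\dot U=F\sin x\,\dot x+(a-\cos x)\dot F$ the two terms containing $s$ cancel, and we are left with
\begin{equation}\label{E-identity}
\dot U=\big[\omega\sin x-h(1-a\cos x)\big]F.
\end{equation}
Now
\[
1-a\cos x\ge\sqrt{1-a^2}\,|\sin x|\qquad\text{and}\qquad1-a\cos x\ge a-\cos x.
\]
The first is the Cauchy--Schwarz inequality, and the second is $(1-a)(1+\cos x)\ge0$. By the first and the hypothesis, $\omega\sin x\le\frac h2(1-a\cos x)$. By the second,
\[
\dot U\le-\tfrac h2(1-a\cos x)F\le-\tfrac h2U.\qedhere
\]
\end{proof}

\noindent We use \eqref{E-key} twice. Where $U\le0$, it says that no oscillator leaves the arc. Where $U>0$, it says that a weighted $L^2$ norm of $f$ outside the arc decays.

\begin{remark}
For $a=1$ and $\omega=0$, the curve $c$ is itself a characteristic, and \eqref{E-identity} reads $\dot U=-hU$. This reflects the fact that identical oscillators move by M\"obius maps $m$ of the circle \cite{WS,MMS}, for which $|m(z)-m(w)|^2=|m'(z)||m'(w)||z-w|^2$. Taking $a<1$ opens the point $c$ into an arc wide enough to absorb the spread of the frequencies.
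\end{remark}

\section{Entropy production and concentration}\label{S-entropy}

\subsection{Formation of an invariant arc}
Where $R>0$, set $S=\av{\sin^2(\Theta-\phi)}$. We first wait until $S$ is small.

\begin{lemma}[\textbf{Entropy production}]\label{L-wait}
There is a time $t_0\le50/R_0^2$ such that
\[
R(t_0)\ge R_0,\qquad S(t_0)\le\frac{R(t_0)^2}{25},\qquad F(t_0)\le e^{50/R_0}f_0.
\]
\end{lemma}

\begin{proof}
Differentiating $Re^{i\phi}=\av{e^{i\Theta}}$ gives
\[
\dot R=-\av{V\sin(\Theta-\phi)}=RS-\av{\omega\sin(\Theta-\phi)}\ge\sqrt S\,\big(R\sqrt S-W\big).
\]
Hence $\dot R\ge R^3/50$ whenever $R\ge R_0$ and $S>R^2/25$. Let $[0,t_0)$ be the largest interval, possibly empty, on which these two conditions hold. Then
\[
R_0t_0\le\int_0^{t_0}R\le50\int_0^{t_0}\frac{\dot R}{R^2}\le\frac{50}{R_0}.
\]
This bounds $t_0$, and it bounds $F(t_0)$ because $\dot F\le RF$. By continuity, $R(t_0)\ge R_0$. If we had $S(t_0)>R(t_0)^2/25$, then $\dot R(t_0)>0$ and both conditions would persist beyond $t_0$.
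\end{proof}

\noindent From now on we use the notation of Section \ref{S-key} with this $t_0$ and with
\[
r=R(t_0),\qquad a=1-\frac r5,\qquad c(t_0)=\phi(t_0).
\]

\begin{lemma}[\textbf{Persistence of the majority}]\label{L-arc}
For every $t\ge t_0$, we have $h(t)\ge r/2$, and \eqref{E-key} holds.
\end{lemma}

\begin{proof}
Let $A$ be the set of characteristics with $\cos x\ge a$ at time $t_0$, and let $m$ be its $f_0$-measure. Outside $A$, at that time,
\[
1+\cos x=\frac{\sin^2x}{1-\cos x}\le\frac5r\sin^2x.
\]
Therefore $1+r=\av{1+\cos x}\le2m+5S(t_0)/r\le2m+r/5$, that is, $2m-1\ge4r/5$.

We have $h(t_0)=r$. Suppose that $h\ge r/2$ on $[t_0,t]$. Since $\sqrt{1-a^2}\ge\sqrt{r/5}\ge2r/5$, we have $h\sqrt{1-a^2}\ge r^2/5\ge2W$ there, so \eqref{E-key} holds. In particular, $f_0$-almost every characteristic in $A$ still has $\cos x\ge a$ at time $t$. Thus
\[
h(t)\ge ma-(1-m)=(2m-1)-\frac{mr}5\ge\frac{3r}5.
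\]
By continuity, $h$ never drops to $r/2$.
\end{proof}

\subsection{Proof of Proposition \ref{P-conc}}
Let $\Psi(t,\theta)=(a-\cos(\theta-c(t)))_+$ and $P=\int\Psi f_t\,d\theta\,d\omega$. Since $a\ge4/5$,
\begin{equation}\label{E-P}
\av\psi\le P\qquad\text{and}\qquad h\ge\tfrac45-P.
\end{equation}

\step{1}{Decay of $P$.}
We have $\int_\T\Psi\,d\theta\le2\pi$ and $\int\Psi f_t^2\,d\theta\,d\omega=\av{U_+}$. So the Cauchy--Schwarz inequality on $\T\times[-W,W]$ gives $P^2\le4\pi W\av{U_+}$. By Lemma \ref{L-wait}, $\av{U_+(t_0)}\le2e^{50/R_0}\|f_0\|_2^2$. Hence, by \eqref{E-key},
\[
P(t)^2\le B(t):=8\pi M^2\exp\Big(\frac{50}{R_0}-\frac12\int_{t_0}^th\Big)\qquad\text{for all }t\ge t_0.
\]

\step{2}{Choice of $T_0$.}
Since $1=(\int f_0)^2\le4\pi M^2$, we have $B(t_0)\ge2$. Since $h\ge R_0/2$, the function $B$ decreases to zero. Define $T_0$ by $B(T_0)=1/16$. Then
\[
\frac{R_0}4(T_0-t_0)\le\frac{50}{R_0}+\log(128\pi M^2).
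\]
As $t_0\le50/R_0^2$ and $128\pi<21^2$, this gives \eqref{E-T0}.

\step{3}{A universal rate.}
For $t\ge T_0$ we have $P\le1/4$, so $h\ge1/2$ by \eqref{E-P}. Hence $B(t)\le\frac1{16}e^{-(t-T_0)/4}$, and $\av\psi\le P\le\frac14e^{-(t-T_0)/8}$. \qed

\begin{thebibliography}{99}

\bibitem{CCHKK} J. A. Carrillo, Y.-P. Choi, S.-Y. Ha, M.-J. Kang, and Y. Kim, \emph{Contractivity of transport distances for the kinetic Kuramoto equation}, J. Stat. Phys. \textbf{156} (2014), 395--415.

\bibitem{CLP} S. Chen, Z. Lin, and E. Parmaksiz, \emph{Uniform-in-time propagation of chaos for the Kuramoto model on the sphere}, arXiv:2611.15015.

\bibitem{CLPR} S. Chen, Z. Lin, Y. Polyanskiy, and P. Rigollet, \emph{Quantitative clustering in mean-field transformer models}, arXiv:2504.14697.

\bibitem{DV} L. Desvillettes and C. Villani, \emph{On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation}, Invent. Math. \textbf{159} (2005), 245--316.

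\bibitem{HKR} S.-Y. Ha, H. K. Kim, and S. W. Ryoo, \emph{Emergence of phase-locked states for the Kuramoto model in a large coupling regime}, Commun. Math. Sci. \textbf{14} (2016), 1073--1091.

\bibitem{HKMP} S.-Y. Ha, Y.-H. Kim, J. Morales, and J. Park, \emph{Emergence of phase concentration for the Kuramoto--Sakaguchi equation}, Phys. D \textbf{401} (2020), 132154; arXiv:1610.01703.

\bibitem{HR} S.-Y. Ha and S. W. Ryoo, \emph{Asymptotic phase-locking dynamics and critical coupling strength for the Kuramoto model}, Comm. Math. Phys. \textbf{377} (2020), 811--857; arXiv:2004.05252.

\bibitem{K} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence}, Springer, Berlin, 1984.

\bibitem{L} C. Lancellotti, \emph{On the Vlasov limit for systems of nonlinearly coupled oscillators without noise}, Transport Theory Statist. Phys. \textbf{34} (2005), 523--535.

\bibitem{MMS} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, \emph{Identical phase oscillators with global sinusoidal coupling evolve by M\"obius group action}, Chaos \textbf{19} (2009), 043104.

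\bibitem{MP} J. Morales and D. Poyato, \emph{On the trend to global equilibrium for Kuramoto oscillators}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40} (2023), 631--716; arXiv:1908.07657 (version of August 2019).

\bibitem{WS} S. Watanabe and S. H. Strogatz, \emph{Constants of motion for superconducting Josephson arrays}, Phys. D \textbf{74} (1994), 197--253.

\end{thebibliography}

\end{document}
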